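\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\op}{\mathtt{O}}
\newcommand{\cl}{\mathtt{C}}
\newcommand{\dn}{\mathtt{D}}
\newcommand{\rt}{\mathtt{R}}

\title{Counting Crossing-Free Perfect Matchings of a Planar Point Set is \#P-Complete and Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crossing-free perfect matching of a finite point set in the plane pairs up the points by disjoint straight-line segments.
Such matchings are easy to find, and the best known algorithm counts them in subexponential time.
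We show that counting them is \#P-complete, even for points in general position.
We also show that, for every $\varepsilon>0$, it is NP-hard to approximate their number on $n$ points within a factor of $2^{n^{1-\varepsilon}}$, and that they cannot be sampled almost uniformly in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, with $n$ even and no three points on a line.
A \emph{crossing-free perfect matching} of $S$ is a set of $n/2$ pairwise disjoint segments whose endpoints are the points of $S$.
We write $\PM(S)$ for the number of these matchings.
Garc\'ia, Noy, and Tejel~\cite{gnt} showed that $\PM(S)$ is smallest in convex position, where it is a Catalan number.
They also showed that the \emph{double chain}, which consists of two convex chains bulging towards each other, has $3^n$ such matchings, up to a polynomial factor.
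Asinowski and Rote~\cite{ar} found sets with $\Omega(3.09^n)$ matchings, and Sharir and Welzl~\cite{sw} proved an upper bound of $O(10.05^n)$.

Computing $\PM(S)$ for a given set has been studied alongside these bounds.
Alvarez et al.~\cite{abcr} give an $n^{O(k)}$-time algorithm for sets with $k$ convex layers.
For arbitrary sets, Wettstein~\cite{wettstein} achieves time $O(2^nn^4)$, and Marx and Miltzow~\cite{mm} achieve $n^{O(\sqrt n)}$.
Alvarez et al.~\cite{abrs} approximate the number within a subexponential factor in subexponential time.
For triangulations and spanning trees, Karpinski, Lingas, and Sledneu~\cite{kls} obtain a factor of $2^{\varepsilon n}$ in quasi-polynomial time.

Much less is known about hardness.
Counting perfect matchings is \#P-complete in abstract graphs~\cite{valiant} and polynomial in planar graphs~\cite{kasteleyn}, but neither result applies here.
The closest result is due to Eppstein~\cite{eppstein}, who proves that counting the triangulations of a polygon with holes is \#P-complete.
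He lists matchings among the crossing-free structures for which the complexity of counting is undetermined.
His reduction relies on the boundary of the polygon to keep the gadgets apart.
In a point set there is no such boundary, and any two points may be matched.

We show that computing $\PM(S)$ is \#P-complete under polynomial-time Turing reductions.
We further show that approximating it within a factor of $2^{n^{1-\varepsilon}}$ is NP-hard, and that almost uniform sampling is impossible in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
The exponent $1-\varepsilon$ is essentially best possible, as a factor of $2^{O(n)}$ is trivial.

Our starting point is the idea behind Pilz's proof that the flip distance between triangulations is APX-hard~\cite{pilz} (see also Lubiw and Pathak~\cite{lubiw}).
Pilz draws a graph, surrounds each edge by a thin tunnel, and places a large, flat double chain in it.
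The chain has two modes of behavior, and only the points in a narrow region, its hourglass, can switch between them.
We also attach large flat chains to the edges of a drawing so that only designated points can change their behavior, and we measure this change by counting.
Several other ideas are borrowed as well.
Encoding independent sets by alternating cycles of segments, and rewarding a segment by chains at its ends, follow Eppstein~\cite{eppstein}.
Replacing matching edges by vertical rays follows Asinowski and Rote~\cite{ar}.
Gadgets whose size depends on a prime, so that unwanted terms vanish modulo that prime, were used for linear extensions by Brightwell and Winkler~\cite{bw} and by Dittmer and Pak~\cite{dp}.
For interpolation in counting reductions see Vadhan~\cite{vadhan}.

Section~\ref{sec_chains} studies the chains on their own.
Section~\ref{sec_exact} contains the reduction for exact counting, and Section~\ref{sec_approx} the one for approximation and sampling.
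Both use sufficiently small parameters and perturbations; the appendix explains how to choose them in polynomial time.

\section{Chain Constructions}
\label{sec_chains}

Seen from a small part of a point set, an edge to a distant point looks like a ray.

\begin{definition}
A \emph{configuration} of a finite point set $X$ is a set of pairwise disjoint segments and rays such that each segment joins two points of $X$, each ray starts at a point of $X$ and goes up, down, or right, and each point of $X$ is an endpoint of one of them.
Let $Z_1(X)$ be the number of configurations, and let $Z_0(X)$ be the number of those without rightward rays.
\end{definition}

We write $b(i)=\binom{2i}{i}$ and $\Cat(i)=b(i)/(i+1)$.
By $W_N(d)$ we denote the coefficient of $w^d$ in $(w+w^{-1})^N$, that is, the number of walks with $N$ steps $\pm1$ and total displacement $d$.
Note that $W_N(d)=W_N(-d)$.

\subsection{A Single Convex Chain}

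A \emph{convex chain} is a finite subset of a parabola $y=\eta x^2$ with $\eta>0$.
For convex chains we only need vertical rays.
A downward ray crosses no chord.
An upward ray crosses a chord exactly if it starts between the ends of that chord.

\begin{lemma}\label{lem_absorber}
A convex chain $Y$ of $3r$ points has $Z_0(Y)\le 27^r$.
It has $\Omega(27^r/r^3)$ configurations with exactly $r$ downward rays and no other rays.
\end{lemma}
\begin{proof}
Label a point $\op$ (``open'') if it is the left end of a chord or has an upward ray, $\cl$ (``close'') if it is the right end of a chord, and $\dn$ if it has a downward ray.
If we read $\op$ and $\cl$ as brackets, the chords are the matched pairs and the upward rays are the unmatched $\op$'s.
Hence the labels determine the configuration.
The second number is $\binom{3r}{r}\Cat(r)$.
Here $\binom{3r}{r}4^r$ is the largest term in the expansion of $(1+2)^{3r}$, and $\Cat(r)=\Omega(4^r/r^2)$.
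\end{proof}

Now split a convex chain into $s\ge2$ consecutive, possibly empty \emph{pieces} with $N_1,\dots,N_s$ points.
Let $R$ be the number of configurations that have exactly $j_i$ upward rays in the $i$th piece, for every $i$, and no other rays.

\begin{lemma}\label{lem_transfer}
With $h_0=h_s=0$, we have $R=\sum_{h_1,\dots,h_{s-1}\ge0}\prod_{i=1}^s K_i(h_{i-1},h_i)$, where
\[
K_i(h,h')=
\begin{cases}
W_{N_i}(h'-h)-W_{N_i}(h'+h+2) & \text{if } j_i=0,\\
W_{N_i}(h'+h+j_i)-W_{N_i}(h'+h+j_i+2) & \text{if } j_i\ge1.
\end{cases}
\]
\end{lemma}
\begin{proof}
Encode the left end of a chord by a step $+1$ and every other point by a step $-1$.
This is a bijection between configurations having only upward rays and walks that end at their minimum.
The rays are the steps that reach a new minimum.
Let $h_i$ be the number of chords with exactly one end in the first $i$ pieces.
After a vertical shift, the $i$th piece is a walk from $h=h_{i-1}$ to $h'-j_i$, where $h'=h_i$.
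This walk avoids the level $-j_i-1$, and it visits the level $-j_i$ if $j_i\ge1$.
By the reflection principle, for $\ell\ge j_i$ exactly $W_{N_i}(h+h'-j_i+2\ell)$ walks from $h$ to $h'-j_i$ visit the level $-\ell$.
The formula follows.
\end{proof}

\subsection{Long Chains Modulo a Prime}

Let $p=2q+1$ be an odd prime.
All congruences are modulo $p$.
From $(w+w^{-1})^p\equiv w^p+w^{-p}$ we get
\begin{equation}\label{eq_frob}
W_{pN}(d)\equiv W_N(d/p)\ \text{ if } p\mid d,\qquad W_{pN}(d)\equiv0\ \text{ otherwise}.
\end{equation}
Clearly, $b(i)\not\equiv0$ for $0\le i\le q$, and $b(i)\equiv0$ for $q<i<p$.
Since $\Cat(i)=W_{2i}(0)-W_{2i}(2)$, equation~\eqref{eq_frob} and Lucas' theorem give
\begin{equation}\label{eq_lucas}
\Cat\bigl(p(\ell p+i)\bigr)\equiv b(\ell p+i)\equiv b(\ell)\,b(i)\qquad(\ell\ge0,\ 0\le i\le q).
\end{equation}

We will have no control over the edges that reach a chain from above.
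The next statement shows that, modulo $p$, they have little influence on how $R$ depends on the two outer pieces.

\begin{proposition}\label{prop_mod}
Fix $j_1,\dots,j_s$ with $\sum_i(j_i+2)<p$, and fix multiples $N_2,\dots,N_{s-1}$ of $2p^2$.
There are constants $c_1,c_2,c_3$ such that, for all $N_1=pA$ and $N_s=pB$ with integers $0\le A,B<2p$,
\[
R\equiv c_1W_{A+B}(0)+c_2W_{A+B}(2p)+c_3W_A(0)W_B(0).
\]
\end{proposition}
\begin{proof}
Expand the product in Lemma~\ref{lem_transfer} by choosing one of the two terms of each $K_i$.
Up to sign, the chosen term is $W_{N_i}(d_i)$ with $d_i=h_i\pm h_{i-1}+g_i$ and a constant $0\le g_i\le j_i+2$.
For $1<i<s$ we have $(w+w^{-1})^{N_i}\equiv(w^{p^2}+w^{-p^2})^{N_i/p^2}$, with an even exponent on the right.
So this term vanishes modulo $p$ unless $d_i$ is one of finitely many multiples of $2p^2$.
Fix such values $d_2,\dots,d_{s-1}$.
The middle factors are now constants, and only the sum over $h_1$ remains.

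By~\eqref{eq_frob} we may assume $d_1=h_1+g_1=pH$ with $|H|<2p$, and the first factor becomes $W_A(H)$.
By induction, for $1\le i<s$,
\[
h_i=\pm pH+2p^2D_i+e_i,\qquad |e_i|\le g_1+\dots+g_i<p,
\]
where the sign and the integers $D_i,e_i$ do not depend on $H$, $A$, or $B$.
The condition $h_i\ge0$ reads $\pm H\ge-2pD_i$ if $e_i\ge0$, and $\pm H\ge-2pD_i+1$ otherwise.
As $|H|<2p$, it depends only on whether $H$ is negative, zero, or positive.
The argument $d_s$ of the last factor has the same form as the $h_i$.
By~\eqref{eq_frob}, this factor either vanishes for all $H$ or is congruent to $W_B(H+2pD)$ for a fixed integer $D$.

Hence $R$ is congruent to a linear combination, with coefficients independent of $A$ and $B$, of sums
\[
\sum_H W_A(H)\,W_B(H+2pD),
\]
each taken over $H<0$, over $H=0$, or over $H>0$.
For $|D|\ge2$ all terms are zero.
For $|D|=1$ all non-zero terms have the same sign of $H$, so the sum is $0$ or $W_{A+B}(2p)$.
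For $D=0$ the term $H=0$ is $W_A(0)W_B(0)$, and by symmetry each of the other two sums is $\frac12\bigl(W_{A+B}(0)-W_A(0)W_B(0)\bigr)$.
\end{proof}

\begin{corollary}\label{cor_cases}
In the setting of Proposition~\ref{prop_mod}, let $1\le t\le q$.
With constants $c$ that do not depend on $t$, the following holds.
\begin{enumerate}
\item[(a)] If $A\in\{0,p-1\}$ and $B=2t$, then $R\equiv c\,b(t)$.
\item[(b)] If $A=2p-2t$ and $B=2t$, then $R\equiv c$.
\item[(c)] If $A=2p-2t$ and $B=p+1$, then $R\equiv c\,b(q+1-t)$.
\item[(d)] If $A=2p-2t$ and $B=0$, then $R\equiv0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) we have $A+B<2p$ and $W_B(0)=b(t)$, and $W_{A+B}(0)$ is either $b(t)$ or $b(q+t)\equiv0$.
In the other cases $W_A(0)=b(p-t)\equiv0$.
This gives (d), where $A+B=A<2p$, and (b), where $A+B=2p$ is constant.
In (c), we have
\[
(w+w^{-1})^{A+B}\equiv(w^{2p}+2+w^{-2p})\,(w+w^{-1})^{2(q+1-t)},
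\]
so $W_{A+B}(0)\equiv2b(q+1-t)$ and $W_{A+B}(2p)\equiv b(q+1-t)$.
\end{proof}

\subsection{A Chain of Triples}

For Section~\ref{sec_approx} we need a set that gains an exponential factor when rightward rays are allowed.
Let $N$ be even and let $\sigma>0$ be sufficiently small.
The set $X_N$ consists of $N$ \emph{triples}.
The \emph{top}, \emph{middle}, and \emph{bottom} points of the $i$th triple are
\[
(i-\sigma,\ i^2+\sigma),\qquad(i+\sigma^2,\ i^2+\sigma^2),\qquad(i+\sigma,\ i^2-\sigma).
\]
No three points of $X_N$ are collinear, and no two have the same $x$- or $y$-coordinate.

\begin{proposition}\label{prop_gain}
We have $Z_1(X_N)/Z_0(X_N)=\Omega\bigl((28/27)^{N/2}\bigr)$.
\end{proposition}
\begin{proof}
Call a segment between different triples a chord.
Label the points that are not matched within their triple by $\op$, $\cl$, and $\dn$ as in Lemma~\ref{lem_absorber}, and by $\rt$ if they have a rightward ray.
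A triple is nearly a segment of slope $-1$.
Chords and rays labeled $\op$ or $\rt$ leave it to the northeast side, and those labeled $\cl$ or $\dn$ leave it to the southwest side.
The middle point is displaced to the northeast.

List the labels $\op$ and $\cl$ triple by triple; within a triple, list first the $\cl$'s from bottom to top and then the $\op$'s from top to bottom.
For small $\sigma$, the crossings are exactly the following.
\begin{enumerate}
\item Two chords cross if they interleave in this list. An upward ray crosses a chord if it is listed between the ends of the chord.
\item Within a triple, a $\dn$ crosses every lower $\cl$, and an $\rt$ crosses every lower $\op$.
\item The segment from the top to the bottom point of a triple is crossed if the middle point is labeled $\cl$ or $\dn$.
\item An $\rt$ crosses every $\dn$ of a later triple.
\end{enumerate}

The \emph{state} of a triple consists of its labels and its inner segment, if any, subject to rules 2 and~3.
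By rule~1, the states determine the configuration.
The \emph{excess} of a state is its number of $\op$'s minus its number of $\cl$'s.

Consider the states without $\rt$.
Those with no inner segment are the words of length three, read from the top, with no $\cl$ after a $\dn$.
There are $8$ words without $\dn$, and $4$ words for each position of the first $\dn$.
The total excess of these $20$ words is $0+4+2+0=6$.
Each of the two inner segments at the middle point gives $3$ states of total excess $0$.
The third inner segment forces the label $\op$.
So there are $27$ states, of total excess $7$.
In particular, $Z_0(X_N)\le27^N$.

Without $\dn$ there are, symmetrically, $20$ words of total excess $-6$, and $6$ states of total excess $0$ in which the middle point is matched within the triple.
The third inner segment now allows both $\op$ and $\rt$.
So there are $28$ states, of total excess $-5$.

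Choose states independently and uniformly, among the $27$ for each of the first $N/2$ triples and among the $28$ for each of the others.
Rule~4 then produces no crossing.
The partial sums of the excess form a random walk with drift $7/27$ in the first half and $-5/28$ in the second half.
With probability bounded away from zero, the first state is $\op\op\op$ and the walk stays at least $3$ throughout the first half.
Since $7/27>5/28$, Kolmogorov's inequality shows that it is at least $3$ throughout the second half with probability $1-o(1)$.
When both events occur, bracket matching pairs every $\cl$ with an $\op$ of an earlier triple.
Giving the remaining $\op$'s upward rays yields a configuration.
Hence $Z_1(X_N)=\Omega(27^{N/2}28^{N/2})$.
\end{proof}

\section{The Reduction for Exact Counting}
\label{sec_exact}

We reduce from the following problem, which Vadhan~\cite{vadhan} proved to be \#P-complete.

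\begin{problem}[\textsc{\#Planar Bipartite Independent Sets}]
Given a planar bipartite graph $H$, count its independent sets (equivalently, its vertex covers).
\end{problem}

We turn $H$ into a geometric graph whose edges all cross the $x$-axis, and then lay a single flat convex chain along the axis.
The chain will allow us to single out the matchings that use edges of this graph.

\subsection{Gadgets}

\subsubsection{Slots}

\begin{definition}
A \emph{slotted graph} is a crossing-free straight-line graph on $2k$ vertices in which every edge joins a point above the $x$-axis to a point below it.
Its edges, ordered along the axis, are partitioned into $k$ consecutive groups of two or three edges, called \emph{slots}.
A \emph{selection} is a perfect matching of the graph with exactly one edge in every slot.
\end{definition}

\begin{lemma}\label{lem_slots}
Given a planar bipartite graph $H$ without isolated vertices, we can construct in polynomial time a slotted graph $G$ whose selections are in bijection with the independent sets of $H$.
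\end{lemma}
\begin{proof}
Call the two classes of $H$ black and white.
Take a plane straight-line drawing of $H$ and choose a tiny box on each edge, such that the boxes have disjoint $x$-ranges.
Inside its box, reroute each edge so that it has a horizontal part, which is traversed from left to right when going from the black to the white end.
A map $(x,y)\mapsto(x,y-g(x))$ with a continuous piecewise linear function $g$ moves all these parts onto the $x$-axis.
Cut each edge in the middle of its horizontal part, and thicken the resulting stars to polygonal discs that taper towards the cut points.
Two discs meet only if their vertices are adjacent.
In that case they meet in one point of the axis, a \emph{contact}, with the black disc on its left and the white disc on its right.
We may assume that the boundaries of the discs cross the axis wherever they meet it.

Each disc meets the axis in a polynomial number of intervals.
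We call their endpoints \emph{posts}.
Along the boundary of a disc, upward and downward crossings of the axis alternate, and hence so do left and right endpoints.
Move the posts to $1,2,3,\dots$, keeping their order.
Replace each boundary arc between posts $i<j$ by two segments meeting at the \emph{apex} $\bigl((i+j)/2,\pm(j-i)^2\bigr)$, on the same side of the axis as the arc.
An arc nested in another one gets smaller absolute slopes.
So no crossings arise, and at a contact the black segments remain to the left of the white ones.

For a small $\tau>0$, replace each post $x$ by two vertices $d_x=(x-\tau,-\tau^2)$ and $u_x=(x+\tau,\tau^2)$, joined by an edge.
The segments that reached $x$ from above now end at $d_x$, and we call them the \emph{upper edges} at $x$.
Those from below end at $u_x$ and are its \emph{lower edges}.
The resulting graph $G$ is crossing-free.
Near $x$, the axis meets first the upper edges, then $d_xu_x$, and then the lower edges.

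Each interval $[x,y]$ of a disc gives a slot consisting of the lower edge at $x$ and the upper edge at $y$ of that disc.
Each post $x$ gives a slot consisting of the remaining edges at $x$.
These are $d_xu_x$, the upper edge of the disc directly to the right of $x$, and the lower edge of the disc directly to the left of $x$, as far as these discs exist.
All slots are consecutive along the axis.
There are twice as many apices as intervals, so $G$ has twice as many vertices as slots.

Consider a selection.
At a post $x$, it contains either $d_xu_x$, or one upper and one lower edge.
In the latter case both edges belong to the same disc, as otherwise the slot of $x$ would contain zero or two selected edges.
We say that this disc \emph{uses} $x$.
Since each apex is matched exactly once, a disc uses every second post on its boundary, that is, either all its left endpoints or all its right endpoints.
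Conversely, any such choice for all discs gives a selection, provided that no contact is used twice.
This last condition says that the black discs using their right endpoints and the white discs using their left endpoints form an independent set.
\end{proof}

An isolated vertex of $H$ only doubles the number of independent sets.
It therefore remains to count the selections of a slotted graph $G$ with $k$ slots.

\subsubsection{Separators}

Around each slot we mark four further positions on the axis.
From left to right we have a \emph{short separator}, a \emph{left pad}, the edges of the slot, a \emph{right pad}, and a \emph{tall separator}, and then the same objects for the next slot.
The separators are vertical segments centered on the axis.
The tall ones are twice as long as the short ones, and all are small enough to avoid the edges of $G$.
A segment between endpoints of two different short separators thus crosses a tall separator.

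Let $F$ consist of the vertices of $G$ and the endpoints of the separators.
We perturb $F$ slightly, so that the lines through different pairs of its points meet the axis in different points, none of which is the position of a pad.

\subsubsection{Cores}

Let $K$ be an arc of the parabola $y=\eta x^2$ that extends beyond the $x$-range of the construction.
We take $\eta$ so small that the points of $F$ above the axis lie above all secants and tangents of $K$, and the other points of $F$ lie below all of them.
For each edge of $G$, each tall separator, and each pad, take a short open subarc of $K$ at its position.
These subarcs are disjoint.
The subarc of an edge or of a tall separator is crossed by that segment, and no other line through two points of $F$ meets a subarc.

Let $r\ge1$ be an integer, let $p=2q+1$ be a prime, and let $1\le t\le q$.
On each subarc we place a set of points, its \emph{core}.
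\begin{itemize}
\item An edge of $G$ gets $2pt$ points to its left and $p(2p-2t)$ points to its right.
\item A tall separator gets $p(p+1)$ points to its left and $p(p-1)$ points to its right.
\item A left pad gets $2(r+1)p^2$ points, and a right pad gets $2rp^2$ points.
\end{itemize}
The size of every core is a multiple of $2p^2$, and together the cores form a convex chain.
Let $S(r,p,t)$ be the union of $F$ and the cores.
This set is in general position.
We have $|F|=6k$, and there are at most $6k$ cores.
We require $p>18k+4$.

\subsection{Analysis}

The parameter $t$ moves points of a core from one side of an edge of $G$ to the other.
A matching can notice this only if it contains that edge.
We show that the terms that depend most strongly on $t$ come from selections.

Give the $i$th edge of a slot with $s$ edges the weight $b(r+i)\,b(r+s+1-i)$.
Let $\Omega_r$ be the sum, over all selections, of the product of the weights of their edges.
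Further, put $\beta(t)=b(t)\,b(q+1-t)$.

\begin{lemma}\label{lem_poly}
For fixed $r$ and $p$, there is a polynomial $P$ over $\mathbb{F}_p$ of degree at most $k$ such that
\[
\PM\bigl(S(r,p,t)\bigr)\equiv P(\beta(t))\qquad(1\le t\le q),
\]
and whose coefficient of degree $k$ is $b(q)^k\,\Omega_r$.
\end{lemma}
\begin{proof}
Consider a crossing-free perfect matching.
An edge between two points of $F$ on opposite sides of the axis is a \emph{wall}.
An edge from a point of $F$ to a core point is a \emph{leg}, and the core point is its \emph{foot}.
A leg is \emph{upper} or \emph{lower} according to its end in $F$.
By the choice of $\eta$, upper and lower legs cross the chords of $K$ just as upward and downward rays from their feet would, and an upper leg never crosses a lower one.
A wall crosses exactly the chords with one end on either side of it.
Other edges within $F$ cross no chord.
The walls cut the chain into \emph{regions}.
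They also cut some cores, and their subarcs, into two \emph{pieces}; any other core is a single piece.

The \emph{frame} of the matching records its edges within $F$, the piece containing the foot of each leg, and, for each piece, the left-to-right order of its upper legs and that of its lower legs.
Call a frame \emph{valid} if the edges incident to $F$ do not cross each other.
We claim that this does not depend on where the feet lie within the subarcs of their pieces.
Indeed, slide the upper feet continuously within these subarcs, keeping their order, and do the same for the lower feet.
A crossing can appear only when an endpoint of one edge hits another edge.
A foot cannot hit another leg, because a line through a point of $F$ meets $K$ at most once.
It cannot hit a wall, because it stays in its piece.
Finally, if a foot is collinear with two points of $F$, then it lies between them, so no point of $F$ hits a leg.
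Hence the set of valid frames does not depend on $t$.

The number of matchings with a given valid frame is a product over the regions.
Suppose that a piece with $N$ points has $j\ge1$ lower legs.
Their feet can be chosen freely, and what remains is again a convex chain.
The product thus contains the factor $\binom Nj$, which is divisible by $p$ because $p\mid N$ and $j\le|F|<p$.
We may therefore ignore all frames with lower legs.

Now every region contributes a number $R$ as in Proposition~\ref{prop_mod}.
Its first piece is the part of the core that is cut by the wall on its left.
If there is no such wall, or if the wall cuts no core, we take an empty first piece.
The last piece is defined in the same way, and the pieces in between are whole cores.
We have $\sum_i(j_i+2)\le6k+2(6k+2)<p$.
The value of $A$ is $2p-2t$ if the left wall is an edge of $G$, it is $p-1$ if the left wall is a tall separator, and it is $0$ otherwise.
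The corresponding values of $B$ for the right wall are $2t$, $p+1$, and $0$.

List the walls from left to right, and call a maximal sequence of consecutive walls that are edges of $G$ a \emph{run}.
A region not bounded by an edge of $G$ contributes a factor independent of $t$.
By Corollary~\ref{cor_cases}, the region before a run contributes a constant times $b(t)$, and the regions within a run contribute constants.
The region after a run contributes a constant times $b(q+1-t)$ if the next wall is a tall separator, and zero otherwise.
So we need only consider frames in which every run is directly followed by a tall separator.
Such a frame with $j$ runs contributes a constant times $\beta(t)^j$, and $j\le k$.
Summing over these frames defines $P$.

Suppose that $j=k$.
Then all tall separators are walls, and each is directly preceded by an edge of its own slot.
As $G$ has $2k$ vertices, these $k$ edges form a selection.
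The only points of $F$ left are the ends of the short separators.
The lower end of a short separator has no leg, and the tall separators cut it off from the other short separators.
It is therefore matched to its own upper end.
Conversely, each selection together with all separators forms a valid frame with $k$ runs and no legs.

In such a frame, a region with $2N$ points contributes $\Cat(N)$.
Suppose that the $i$th of the $s$ edges of a slot is selected.
For the three regions following the short separator of this slot, the values of $N$ are
\[
p\bigl((r+i)p+t\bigr),\qquad p\bigl((r+s+1-i)p+q+1-t\bigr),\qquad pq.
\]
By~\eqref{eq_lucas}, these regions together contribute $b(r+i)\,b(r+s+1-i)\,b(q)\,\beta(t)$.
Multiplying over the slots and summing over the selections gives the stated coefficient.
\end{proof}

To read off this coefficient we need enough different values of $\beta$.

\begin{lemma}\label{lem_primes}
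For all but polynomially many (in $k$) primes $p>18k+4$, the values $\beta(1),\dots,\beta(k+1)$ are distinct modulo $p$.
\end{lemma}
\begin{proof}
From $b(i+1)/b(i)=2(2i+1)/(i+1)$ and $q\equiv-1/2$ we get
\[
\beta(t)\equiv\beta(1)\prod_{i=1}^{t-1}\frac{4i^2-1}{4i(i+1)},\qquad\beta(1)=2b(q)\not\equiv0.
\]
For $t\le k+1$, the products are strictly decreasing rational numbers with $O(k\log(k+1))$ bits, and they do not depend on $p$.
Only the prime divisors of the numerators of their differences have to be excluded.
\end{proof}

Suppose now that we have an oracle for $\PM$, and let $1\le r\le k+1$.
We can test directly whether a prime satisfies the conclusion of Lemma~\ref{lem_primes}.
For such a prime, the queries $S(r,p,t)$ with $1\le t\le k+1$ determine $P$, and hence $\Omega_r$ modulo $p$.
The integer $\Omega_r$ has $O(k^2)$ bits.
By the Chinese remainder theorem, we obtain it from polynomially many primes of polynomial magnitude.
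All queried sets then have polynomial size.

It remains to remove the weights.
The two edges of a slot of size two have equal weight, and so do the two outer edges of a slot of size three.
Dividing $\Omega_r$ by these known weights, one for each slot, gives $\sum_M\rho_r^{\mu(M)}$.
Here $M$ ranges over the selections, $\mu(M)\le k$ is the number of middle edges in $M$, and
\[
\rho_r=\frac{b(r+2)^2}{b(r+1)\,b(r+3)}=1-\frac{1}{2r^2+9r+10}.
\]
The numbers $\rho_1,\dots,\rho_{k+1}$ are distinct.
So we can interpolate the polynomial $\sum_M\rho^{\mu(M)}$ and evaluate it at $\rho=1$.
By Lemma~\ref{lem_slots}, this is the number of independent sets of $H$.
Membership in \#P is clear, and we have proved the following.

\begin{theorem}\label{thm_exact}
Counting the crossing-free perfect matchings of a set of rational points in general position is \#P-complete under polynomial-time Turing reductions.
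\end{theorem}

\section{The Reduction for Approximation and Sampling}
\label{sec_approx}

The previous reduction works with residues and says nothing about approximation.
We now construct point sets in which almost every matching solves a hard problem.

\begin{problem}[\textsc{Disjoint Segments}]
Given $m$ segments whose $2m$ endpoints are in general position, and an integer $1\le j\le m$, decide whether $j$ of the segments are pairwise disjoint.
\end{problem}

Independent sets of segments are known to be hard to find~\cite{kn}.
For the version stated here, start from the independent set problem in planar graphs, which is NP-complete~\cite{gjs}.
Take a plane straight-line drawing without horizontal edges, and replace each vertex by a short horizontal segment.
Let its edges cross this segment at distinct points and end just beyond it, keeping their left-to-right order on either side.
Replace each edge by two segments that cross near its midpoint, and perturb all endpoints.
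The intersection graph is the original graph with each edge subdivided twice.
This raises the independence number by the number of edges, so \textsc{Disjoint Segments} is NP-hard.

\subsection{Gadgets}

\subsubsection{Tunnels}

Let $v$ be an endpoint of an input segment $vv'$, let $e=v'-v$, and let $f$ be $e$ rotated by a right angle.
For a small $\gamma>0$, place two \emph{core sites} at $v\pm\gamma f$ and two \emph{absorber sites} at $v-\gamma e\pm2\gamma f$.
These four sites form a convex \emph{end quadrilateral}.
Each core site has a \emph{partner}, the core site at the other end of the segment and on the same side of it.
The two segments joining partners are the \emph{tunnel sides} of $vv'$.

For small $\gamma$, two tunnel sides intersect exactly if they belong to different input segments that cross.
The end quadrilaterals are disjoint, and a tunnel side meets them only in its endpoints.
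At a core site, the line through its tunnel side separates the two neighboring corners of its quadrilateral.
We perturb the $8m$ sites so that no three are collinear, keeping these properties.

\subsubsection{Clusters}

At each site $z$ we choose independent vectors $e_z$ and $f_z$.
The line through $z$ with direction $e_z$ is the \emph{axis} of $z$.
At a core site, $e_z$ points to the partner and $f_z$ points to the other core site of the same quadrilateral.
At an absorber site, we take an axis that touches the quadrilateral only in $z$ and contains no other site, and we let $f_z$ point to the side away from the quadrilateral.

For a small $\delta>0$, we place a \emph{cluster} at each site $z$ by the map
\[
(x,y)\mapsto z+\delta x\,e_z+\delta^2y\,f_z.
\]
At a core site we apply this map to $X_N$, and at an absorber site to the convex chain $\{(i,i^2):1\le i\le9N\}$.
We call $(x,y)$ the \emph{local coordinates} of the cluster.
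The resulting set $S$ has $n=48mN$ points and is in general position.

Fix a cluster and let $\delta$ tend to $0$.
In its local coordinates, the points of a cluster whose site is off the axis have $|x|=O(\delta^{-1})$ and $|y|=\Theta(\delta^{-2})$.
They recede in the \emph{direction} up or down.
The points of the partner of a core have $x=\Theta(\delta^{-1})$ and $y=O(1)$, and recede in the direction right.
Thus the axis plays the role of the hourglass in~\cite{pilz}: only the partner can unlock the gain of Proposition~\ref{prop_gain}.

\subsection{Analysis}

Consider an edge with an endpoint in a cluster $T$.
Its \emph{trace} in $T$ is the edge itself if both endpoints are in $T$.
Otherwise, it is the ray from its endpoint in $T$ in the direction of the other endpoint.

\begin{lemma}\label{lem_local}
For sufficiently small $\delta$, the following holds for edges without common endpoints.
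\begin{enumerate}
\item[(a)] If no cluster contains endpoints of both of two edges, then they cross exactly if they involve four clusters and the corresponding segments between the sites cross.
\item[(b)] If two edges have endpoints in a cluster $T$, and their traces are not rays of the same direction, then they cross exactly if their traces do.
\item[(c)] Let $D$ be the set of points outside $T$ that lie in a given direction from $T$.
There are linear orders on $T$ and on $D$, with each cluster in $D$ forming an interval, such that two edges between $T$ and $D$ are disjoint exactly if their endpoints come in the same order in both sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the clusters shrink to sites in general position.
In (b), the edges converge to their traces in local coordinates.
The traces either cross properly or have positive distance, and edges with different limit directions cannot meet far from $T$.

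For (c), let $u,u'\in T$ and $w,w'\in D$.
In local coordinates the line $uu'$ is neither horizontal nor vertical, so the orientation of $(u,u',w)$ is the same for all $w\in D$.
It is given by the $x$-order of $u$ and $u'$ if the direction is vertical, and by their $y$-order otherwise.
The line $ww'$ misses the convex hull of $T$.
This follows from the general position of the sites if $w$ and $w'$ lie in different clusters, and from the previous argument, applied to their cluster, if they do not.
Hence all points of $T$ see $D$ in the same angular order, in which the clusters are intervals.
The four points form a convex quadrilateral with sides $uu'$ and $ww'$.
The two orders determine which of the two pairings consists of its diagonals, and we orient them accordingly.
\end{proof}

Call an input segment \emph{active} in a matching if some edge joins two partner cores of that segment.
By Lemma~\ref{lem_local}(a), the active segments of a crossing-free matching are pairwise disjoint.
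Let $\alpha$ be the maximum number of pairwise disjoint input segments.
Write $Z_i=Z_i(X_N)$ and
\[
\Phi(j)=Z_1^{4j}\,Z_0^{4(m-j)}\,27^{12mN}.
\]

\begin{lemma}\label{lem_upper}
At most $\Phi(j)\,N^{O(m^2)}$ crossing-free perfect matchings of $S$ have at most $j$ active segments.
\end{lemma}
\begin{proof}
Fix the number of edges between each pair of clusters.
There are $N^{O(m^2)}$ ways to do so, and this determines the active segments.
By Lemma~\ref{lem_local}(b), the traces in each cluster form a configuration.
A core of an active segment has at most $Z_1$ possible configurations, and any other core has at most $Z_0$.
An absorber has at most $27^{3N}$, by Lemma~\ref{lem_absorber}.
By Lemma~\ref{lem_local}(c), the fixed numbers determine the cluster to which each ray leads, and there is only one way to join the chosen points of two clusters.
So the numbers and the configurations determine the matching.
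\end{proof}

The absorbers make this bound attainable without any edges between different tunnels.

\begin{lemma}\label{lem_lower}
We have $\PM(S)\ge\Phi(\alpha)\,N^{-O(m)}$.
\end{lemma}
\begin{proof}
Let $I$ be a set of $\alpha$ pairwise disjoint input segments.
Classify the configurations of $X_N$ by their numbers $(u,d,h)$ of upward, downward, and rightward rays.
Some class has at least $Z_1/(3N+1)^3$ members, and some class with $h=0$ has at least $Z_0/(3N+1)^2$ members.
For each core of a segment in $I$, choose any configuration from the first class.
For each other core, choose one from the second class.
For each absorber, choose a configuration with $3N$ downward rays and no other rays.
By Lemma~\ref{lem_absorber}, there are at least $\Phi(\alpha)N^{-O(m)}$ choices in total.

Each choice extends to a perfect matching.
In every end quadrilateral, join the $u$ upward rays of one core to those of the other.
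Join the $d\le3N$ downward rays of each core to $d$ rays of its neighboring absorber, and join the remaining $3N-d$ rays of the two absorbers to each other.
Finally, join the $h$ rightward rays of each core to those of its partner.
We divide the rays of an absorber between its two neighbors, and make all connections, in the orders given by Lemma~\ref{lem_local}(c).
The pairs of clusters joined in this way correspond to sides of end quadrilaterals and to tunnel sides of segments in $I$, and these do not cross.
By Lemma~\ref{lem_local}, the matching is crossing-free.
Different choices give different matchings.
\end{proof}

Fix $0<\varepsilon<1$ and let $N=2m^C$ for an integer $C\ge\max\{3,2/\varepsilon\}$.
Then both $m^2\log N$ and $n^{1-\varepsilon}$ are $o(N)$.
By the two lemmas and Proposition~\ref{prop_gain},
\begin{equation}\label{eq_gap}
\PM(S)=\Phi(\alpha)\,2^{o(N)}
\qquad\text{and}\qquad
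\frac{\Phi(j+1)}{\Phi(j)}=\Omega\bigl((28/27)^{2N}\bigr).
\end{equation}

To decide whether $\alpha\ge j$, apply the same construction to $m$ segments of which $j-1$ are isolated and the others cross pairwise.
This gives a set $S'$ with $\PM(S')=\Phi(j)2^{o(N)}$.
Approximate $\PM(S)$ and $\PM(S')$ within a factor of $2^{n^{1-\varepsilon}}$, and divide the first estimate by the second.
By~\eqref{eq_gap}, the quotient is at least $2^{-o(N)}$ if $\alpha\ge j$, and at most $(27/28)^{2N}2^{o(N)}$ otherwise.
For large $m$, a comparison with $(27/28)^N$ decides the instance.

The same estimates show that a uniformly random crossing-free perfect matching of $S$ has $\alpha$ active segments with probability $1-2^{-\Omega(N)}$.
A sample from any distribution within total variation distance $1/2$ of the uniform one therefore exhibits $\alpha$ pairwise disjoint segments with probability at least $1/2-o(1)$.
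Their disjointness can be verified, which gives a randomized algorithm with one-sided error.

\begin{theorem}\label{thm_approx}
For every $\varepsilon>0$, it is NP-hard to approximate the number of crossing-free perfect matchings of $n$ rational points in general position within a factor of $2^{n^{1-\varepsilon}}$.
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm samples these matchings within total variation distance $1/2$ of the uniform distribution.
\end{theorem}

\section{Conclusion}

We have shown that crossing-free perfect matchings of a point set are hard to count, to count approximately, and to sample.
In particular, unless $\mathrm{NP}=\mathrm{RP}$, no Markov chain with polynomial-time steps mixes rapidly to the uniform distribution on these matchings for every point set.

Both reductions use that the only constraints on a matching are degrees and crossings.
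For crossing-free spanning trees, the parts on different chains would also have to fit together without cycles, and our arguments do not cover this case.
It also remains open whether the running time $n^{O(\sqrt n)}$ of~\cite{mm} is close to optimal, as our reductions enlarge the instance too much to show this.

\appendix

\section{Choosing the Coordinates}

\subsection{Small Parameters}

Each reduction fixes a constant number of small parameters, one after another.
For each parameter, we impose polynomially many conditions that hold for all sufficiently small positive values.
Every condition concerns a constant number of points.
It is decided by the signs of polynomials of bounded degree in the parameter, such as orientation determinants, whose coefficients are rationals with polynomially many bits.
By Cauchy's bound, the non-zero roots of these polynomials have absolute value greater than $2^{-L}$, for a computable $L$ that is polynomial in the input size.
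We take $2^{-L}$ as the value of the parameter.

\subsection{Perturbations}

In the same way we find a radius within which all points may move without changing any of the strict inequalities we need.
We then fix the points one at a time.
To avoid collinear triples, a new point has to avoid the lines through two earlier points.
For the set $F$, it also has to avoid the horizontal lines through earlier points, and the lines that join an earlier point to a pad position or to an intersection of the axis with a line through two earlier points.
So only polynomially many lines are forbidden.
A square grid with more rows than there are forbidden lines is not covered by them.
We search such a grid within the allowed radius.
The grids are fixed in advance, and hence the bit lengths do not accumulate.

\subsection{Points of the Cores}

In Section~\ref{sec_exact}, consider the pad positions together with the intersections of the axis with all lines through two points of $F$.
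Let $\lambda$ be a third of the smallest distance between two of them.
For a core at position $c$, we use the subarc of $K$ over $(c-\lambda,c+\lambda)$.
For small $\eta$, a line through two points of $F$ meets this subarc only if it meets the axis at $c$, and then it does so over $(c-\lambda/2,c+\lambda/2)$.
We give the left and right points of the core equally spaced $x$-coordinates in $(c-\lambda,c-\lambda/2)$ and in $(c+\lambda/2,c+\lambda)$, respectively; for a pad we use either interval.
All coordinates are then rational and have polynomially many bits.

\end{document}
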